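\documentclass[1p]{elsarticle}

\journal{ }
\usepackage{mathrsfs,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fg{\mathfrak{g}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fJ{\mathfrak{J}}
\def\fL{\mathfrak{L}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\sJ{\mathscr{J}}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\def\hg{\widehat{\mathfrak{g}}}
\def\ad{\mathrm{ad}\,}
\def\tr{\mathrm{tr}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Ker{\mathrm{Ker}\,}
\newcommand\ol{\overline}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{exam}[theo]{Example}

\begin{document}

\begin{frontmatter}

\title{An elementary classification of cuspidal modules for map (super)algebras related to the Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

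\begin{abstract}
Cai, L\"u and Wang classified Jet modules and simple cuspidal modules for $\fL=W\ltimes(\fg\otimes\bC[t,t^{-1}])$, and simple cuspidal modules for the map superalgebras $\fL\otimes R$. We give a short proof that uses only linear algebra and the PBW theorem. It needs neither $A$-covers nor the classification for the Witt algebra $W$, which it reproves, and it puts no finiteness condition on $\fg$ or $R$. Their assertion that every simple cuspidal $\fL\otimes R$-module is an evaluation module is false for some pairs in which both $\fg$ and $R$ have odd elements. We determine exactly when it holds.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The ground field is $\bC$. The symbols $\bZ$ and $\bN$ stand for the integers and the positive integers, and $U(L)$ stands for the enveloping algebra of a Lie superalgebra $L$. Modules, submodules, subalgebras and ideals are $\bZ_2$-graded.

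Put $A=\bC[t,t^{-1}]$ and $\partial=\frac{d}{dt}$. The Witt algebra $W=A\partial$, or centerless Virasoro algebra, is spanned by the elements $d_n=t^{n+1}\partial$, which satisfy
\[
[d_m,d_n]=(n-m)d_{m+n}.
\]
A module over a Lie superalgebra containing $W$ is \emph{cuspidal} if $d_0$ acts diagonalizably and its eigenspaces have uniformly bounded dimension. Simple cuspidal $W$-modules were classified by Martin and Piard \cite{MP}, through a detailed study of indecomposable modules, and by Mathieu \cite{Ma}, through reduction to positive characteristic.

Much later work starts from that classification. Savage \cite{S} extended it to map Virasoro algebras. Billig and Futorny \cite{BF} combined it with an identity in $U(W)$ to show that certain quadratic elements, the differentiators, annihilate cuspidal modules. They deduced that the $A$-cover of a cuspidal module is cuspidal, which reduces the problem to the Jet modules of \cite{B,Rao}. This method has since been applied to many algebras; see for instance \cite{CLW,HLW,LZZ,LYZ}.

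Let $\fg$ be a Lie superalgebra of any dimension and $d$ an even derivation of $\fg$. Suppose that $\fg$ has a homogeneous basis $\{x_p\}$ with $d(x_p)=\beta_px_p$. Put $\hg=\bC d\ltimes\fg$, and let $\fL=W\ltimes(\fg\otimes A)$, where
\[
[d_i,x_p\otimes t^k]=(k+i\beta_p)x_p\otimes t^{i+k},\qquad [x\otimes t^k,x'\otimes t^j]=[x,x']\otimes t^{k+j}.
\]
As in \cite[Section 4]{CLW}, \emph{we assume that $\beta_p\neq1$ for all $p$}. Example \ref{exone} shows that this cannot be dropped. For a unital supercommutative associative superalgebra $R$, let $\fL_R=\fL\otimes R$. An $\fL_R$-module is an \emph{evaluation module} if there is a unital homomorphism $\psi:R\to\bC$ such that every $y\otimes r$ acts as $\psi(r)y\otimes1$.

Our aim is a direct proof of the classification of Cai, L\"u and Wang \cite[Theorems 3.5, 4.6 and 5.6]{CLW}. With the tensor modules $\cF_\lambda(V)$ of Section \ref{Jet}, the results are as follows.
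\begin{enumerate}
\item The Jet $\fL$-modules supported on $\lambda+\bZ$ are tensor modules, and the simple ones correspond to the simple finite dimensional $\hg$-modules (Theorem \ref{jet}).
\item Every simple cuspidal $\fL$-module is a quotient of a simple Jet module $\cF_\lambda(V)$ (Theorem \ref{main}).
\item Every nontrivial simple cuspidal $\fL_R$-module is a quotient of a tensor module (Theorem \ref{map}). All of them are evaluation modules if and only if $\fg_{\bar1}=[\hg_{\bar0},\fg_{\bar1}]$ or the Grassmann algebra $\Lambda(\xi)$ on one generator is not a quotient of $R$ (Theorem \ref{ev}).
\end{enumerate}
The condition in the last item holds whenever $\fg$ or $R$ is purely even. It is missing from \cite[Theorem 5.6]{CLW}, and Example \ref{counter} shows that this theorem is false without it.

The proof in \cite{CLW} rests on the classification for $W$, the differentiators, the $A$-cover, a tensor decomposition of a quotient of an enveloping algebra, and Savage's theorem. We use none of these. For a simple cuspidal module $M$ we study one operator, $\delta=\sum_{n\in\bZ}d_n$, which maps $M$ to the product of its weight spaces and commutes with $(t-1)^2\fL$. A dimension count gives a nonzero element of $U((t-1)^2W)$ that annihilates $M$. Commuting such an element of least degree with a derivative of $\delta$ shows that $\Ker\delta\neq0$. The leading terms of $\Ker\delta$ form a submodule of $M$, and this forces $\delta$ to have finite rank. The module $V$ is then obtained from the image of $\delta$.

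Several ingredients are borrowed. For $\fg=0$, the image of $\delta$ can be identified with a weight space of the $A$-cover. So the statement of Proposition \ref{rank} corresponds to the finiteness theorem of \cite{BF}, and our contribution is its proof. The recurrence in Lemma \ref{quot} is also modelled on \cite{BF}. The modules $\cF_\lambda(V)$ and, for $R=\bC$, the algebras $\fa_k$ come from \cite{CLW}. Lemmas \ref{fd} and \ref{simplefd} adapt arguments given there, and the fibre $M/(t-1)M$ is used in \cite{LYZ}. Lemma \ref{sl2} and the calculus of the formal delta function are standard. Leading terms and reduction of the PBW degree are familiar tools in the study of ideals of $U(W)$ and its Virasoro analogue; see \cite{IS,PT}.

Section \ref{pre} fixes notation and proves three lemmas. Section \ref{Jet} deals with Jet modules. The main argument is in Section \ref{cuspL}, and Section \ref{cuspmap} applies it to map superalgebras. Section \ref{example} contains examples, including the counterexample.

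\section{Preliminaries}
\label{pre}

We set up the notation for $L=\fL_R$, so that $\fL$ is the case $R=\bC$. The bracket of $L$ is $[y\otimes r,y'\otimes r']=(-1)^{|r||y'|}[y,y']\otimes rr'$. Put
\[
B=A\otimes R,\qquad D=t\partial,\qquad s=t-1,\qquad e_n=s^{n+1}\partial\in W\quad(n\geq0).
\]
Identify $x\in\fg$ with $x\otimes t^0\otimes1$. With the usual sign rule, $L$ is a free left $B$-module whose basis consists of $d_0$ and the $x_p$. For a basis element $y$, let $\beta_y=-1$ if $y=d_0$, and $\beta_y=\beta_p$ if $y=x_p$. For homogeneous $f,g\in B$ and $x,x'\in\fg$ we have
\begin{equation}\label{br}
[fd_0,gy]=\big(fD(g)+\beta_yD(f)g\big)y,\qquad [fx,gx']=(-1)^{|x||g|}fg[x,x'].
\end{equation}
The first formula gives
\begin{equation}\label{key}
[sfd_0,z]-[fd_0,sz]=(\beta_y-1)\,tfz\qquad(f\in B,\ z\in By).
\end{equation}
Here $\beta_y-1\neq0$, and $t$ is invertible in $B$. We write $L_i=t^i(Rd_0+R\fg)$ for the $i$-eigenspace of $\ad d_0$.

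Let $\psi:R\to\bC$ be a unital homomorphism and $\fm=\Ker\psi$. Note that $R_{\bar1}\subseteq\fm$. For $k\geq0$ define
\[
B_k=\sum_{i,j\geq0,\ i+2j\geq k}s^i\fm^jB,\qquad \fa_k=B_{k+1}d_0+B_k\fg,\qquad \fb=sW+s^2L+\fm L.
\]
Since $B_kB_l\subseteq B_{k+l}$ and $D(B_{k+1})\subseteq B_k$, formula \eqref{br} gives $[\fa_k,\fa_l]\subseteq\fa_{k+l}$. It also shows that $\fb$ is a subalgebra of $\fa_0$. Moreover
\[
L=\bC d_0\oplus\fa_0,\qquad \fa_1=s\fa_0+\fm L,\qquad \fa_0/\fa_1\cong\hg,
\]
where $sd_0$ corresponds to $d$. For $R=\bC$ we have $\fm=0$ and $\fa_k=s^{k+1}W+\fg\otimes s^kA$.

\begin{lemm}\label{fd}
Every finite dimensional $\fb$-module $V$ is annihilated by $\fa_k$ for some $k\geq2$. In particular, this holds for finite dimensional $\fa_0$-modules.
\end{lemm}
\begin{proof}
We have $[e_0,e_n]=ne_n$, and $\ad e_0$ has finitely many eigenvalues on $\End V$. So $e_nV=e_{n+1}V=0$ for some $n$. Taking $fd_0=e_n$ and $z\in s^2By$ in \eqref{key}, we see that $s^mL$ annihilates $V$ for $m=n+3$. For $r\in\fm$, $i\geq1$ and $g\in\fm^jB$,
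\[
[rd_0,s^igy]\equiv i\,ts^{i-1}rgy\pmod{s^i\fm^jL}.
\]
By induction on $j$, the space $s^{m-j}\fm^jL$ annihilates $V$ for $0\leq j\leq m$. The sum of these spaces contains $B_{2m}L$, and hence $\fa_{2m}$.
\end{proof}

\begin{lemm}\label{simplefd}
Suppose that $R_{\bar1}=\fm_{\bar0}R_{\bar1}$ or $\fg_{\bar1}=[\hg_{\bar0},\fg_{\bar1}]$. Then $\fa_1$ annihilates every simple finite dimensional $\fa_0$-module $V$.
\end{lemm}
\begin{proof}
We first show that $(\fa_1)_{\bar0}$ lies in $C=[(\fa_0)_{\bar0},(\fa_1)_{\bar0}]$. Taking $f=s$ in \eqref{key} gives $s(\fa_0)_{\bar0}\subseteq C$. Modulo $s(\fa_0)_{\bar0}$, the space $(\fa_1)_{\bar0}$ is spanned by the $ry$ with $y$ a basis element, $r\in\fm$ and $|r|=|y|$. The following congruences are modulo the same subspace.

If $r\in\fm_{\bar0}$ and $z\in L_0$ is even, then $rz\equiv trz=[rd_0,sz]\in C$. This covers all $ry$ with $r$ even, and also those with $r$ odd when $R_{\bar1}=\fm_{\bar0}R_{\bar1}$. If $r$ and $x_p$ are odd and $x\in\fg_{\bar0}$, then $r[x,x_p]=[x,rx_p]\in C$ and $r[d,x_p]\equiv[sd_0,rx_p]\in C$. This covers the remaining $ry$ when $\fg_{\bar1}=[\hg_{\bar0},\fg_{\bar1}]$.

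Now suppose $\fa_1V\neq0$. By Lemma \ref{fd} there is a largest $k\geq1$ with $\fa_kV\neq0$, and then $\fa_k$ supercommutes with $\fa_1$ on $V$. An odd $z\in\fa_k$ therefore satisfies $z^2=0$ on $V$. An even $z\in\fa_k$ is a sum of brackets $[a_i,b_i]$ with $a_i\in(\fa_0)_{\bar0}$ and $b_i\in(\fa_1)_{\bar0}$. Hence $\tr_V(z^{n+1})=\sum_i\tr_V[a_i,b_iz^n]=0$ for all $n\geq0$, and $z$ is nilpotent on $V$. Thus the image of $\fa_k$ in $\End V$ is spanned by finitely many supercommuting nilpotent operators, so $\fa_kV\neq V$. But $\fa_kV$ is a nonzero submodule, a contradiction.
\end{proof}

The weights of a simple cuspidal module lie in one coset $\lambda+\bZ$. For any weight module $M$ supported on $\lambda+\bZ$, we write $M_j$ for the space of weight $\lambda+j$, and $M_{[i,j]}=M_i\oplus\cdots\oplus M_j$.

\begin{lemm}\label{sl2}
Let $M$ be a $W$-module as above with $\dim M_j\leq N$ for all $j$. There is $a\in\bN$ such that $d_i:M_j\to M_{j+i}$ is bijective for $i=0,\pm1$ and $|j|\geq a$.
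\end{lemm}
\begin{proof}
The case $i=0$ is clear. Let $\Omega=d_{-1}d_1-d_0^2-d_0$ and $c_j=-(\lambda+j)(\lambda+j+1)$. Both $d_{-1}d_1$ on $M_j$ and $d_1d_{-1}$ on $M_{j+1}$ equal $\Omega-c_j$. So $\Omega$ has the same eigenvalues on $M_j$ and $M_{j+1}$, except possibly $c_j$.

Choose $j_0$ such that the $c_j$ with $j\geq j_0$ are distinct. An eigenvalue of $\Omega$ on $\bigoplus_{j\geq j_0}M_j$ occurs either in $M_{j_0}$ or in $M_j$ for all large $j$, so there are at most $2N$ such eigenvalues. The same argument applies as $j\to-\infty$. Hence $\Omega$ has finitely many eigenvalues on $M$. For large $|j|$ the number $c_j$ is not among them, and then both $d_{-1}d_1$ on $M_j$ and $d_1d_{-1}$ on $M_{j+1}$ are invertible.
\end{proof}

\section{Jet modules for $\fL$}
\label{Jet}

We begin with the tensor modules, which make sense for any $R$ and $\psi$. Write $y\in L$ as $y=\epsilon(y)d_0+\pi(y)$ with $\epsilon(y)\in\bC$ and $\pi(y)\in\fa_0$. For an $\fa_0$-module $V$ and $\lambda\in\bC$, let $\cF_\lambda(V)=A\otimes V$ with the action
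\begin{equation}\label{tensor}
y(t^j\otimes v)=t^{i+j}\otimes\big((\lambda+j)\epsilon(y)v+\pi(y)v\big)\qquad(y\in L_i).
\end{equation}
This is an $L$-module. Indeed, by the PBW theorem the coinduced module $\Hom_{U(\fa_0)}(U(L),V)$ is $\Hom(\bC[d_0],V)$. In it, let $t^j\otimes v$ denote the unique vector of weight $\lambda+j$ whose value at $1$ is $v$. These vectors satisfy \eqref{tensor}.

For the rest of this section $R=\bC$. If $V$ is a $\hg$-module, viewed as an $\fa_0$-module, then \eqref{tensor} reads
\[
d_i(t^j\otimes v)=t^{i+j}\otimes(\lambda+j+id)v,\qquad (x\otimes t^i)(t^j\otimes v)=t^{i+j}\otimes xv.
\]

Let $\fL$ act on $A$ through $W$, with $\fg\otimes A$ acting as zero. An \emph{$A\fL$-module} is an $\fL$-module that is also an $A$-module and satisfies $y(fv)=y(f)v+f(yv)$. A \emph{Jet module} is a weight $A\fL$-module that is free of finite rank over $A$. Let $\sJ_\lambda$ be the category of Jet modules supported on $\lambda+\bZ$.

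\begin{theo}\label{jet}
\begin{enumerate}
\item The functor $\cF_\lambda$ is an equivalence from the category of finite dimensional $\fa_0$-modules to $\sJ_\lambda$. Each such $\fa_0$-module is annihilated by some $\fa_k$.
\item Under this equivalence, the simple objects of $\sJ_\lambda$ correspond to the simple finite dimensional $\hg$-modules.
\end{enumerate}
\end{theo}
\begin{proof}
For $y\in\fL_i$ we have $y(t^k)=k\epsilon(y)t^{i+k}$. So $\cF_\lambda(V)$, with $A$ acting on the first factor, lies in $\sJ_\lambda$.

Let $M\in\sJ_\lambda$. Since $y(s)\in sA$ for $y\in\fa_0$, the space $M/sM$ is a finite dimensional $\fa_0$-module. Each map $t:M_j\to M_{j+1}$ is bijective, hence so is each projection $M_j\to M/sM$, $v\mapsto\bar v$. For $v\in M_j$ we have $\ol{yv}=(\lambda+j)\epsilon(y)\bar v+\pi(y)\bar v$. Therefore $v\mapsto t^j\otimes\bar v$ is a natural isomorphism $M\to\cF_\lambda(M/sM)$. Also $\cF_\lambda(V)/s\cF_\lambda(V)\cong V$ naturally, by \eqref{tensor}. This proves the equivalence. The other assertions are Lemmas \ref{fd} and \ref{simplefd}.
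\end{proof}

\section{Simple cuspidal modules for $\fL$}
\label{cuspL}

In this section $M=\bigoplus_jM_j$ is a simple cuspidal $L$-module, $\dim M_j\leq N$, and $a$ is given by Lemma \ref{sl2}. We allow any $R$ until Theorem \ref{main}, since the proofs are the same and Section \ref{cuspmap} needs them. A reader interested only in $\fL$ may take $R=\bC$ and $r=1$.

For $n\in\bN$, let $\cE_n$ be the space of all $T\in\End M$ such that $(\ad d_{-1})^nT=0$ and $TM_j\subseteq M_{[j-n,j+n]}$ for all $j$.

\begin{lemm}\label{count}
We have $\dim\cE_n\leq(2a+4n+1)(2n+1)N^2$.
\end{lemm}
\begin{proof}
It is enough to show that $T\in\cE_n$ is zero if $TM_j=0$ for $|j|\leq a+2n$. We argue by induction on $|j|$, using
\[
\sum_{i=0}^n(-1)^i\binom ni d_{-1}^{\,n-i}\,T\,d_{-1}^{\,i}=0.
\]
If $j>a+2n$, apply this identity to $M_j$. It gives $d_{-1}^nTM_j=0$, and $d_{-1}^n$ is injective on $M_{[j-n,j+n]}$. If $j<-a-2n$, apply it to $M_{j+n}$. It gives $Td_{-1}^nM_{j+n}=0$, and $d_{-1}^nM_{j+n}=M_j$. In both cases $TM_j=0$.
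\end{proof}

\begin{lemm}\label{lead}
A nonzero $\bZ_2$-graded subspace $K\subseteq M$ that is stable under $sW+s^2L$ has finite codimension.
\end{lemm}
\begin{proof}
Let $K_j^+\subseteq M_j$ consist of the components $v_j$ of the vectors $v\in K\cap\bigoplus_{i\leq j}M_i$. For such a vector $v$ and for $y\in L_n$, the vector $\big((1-t^{-1})^2y\big)v$ lies in $K\cap\bigoplus_{i\leq j+n}M_i$, and its component in $M_{j+n}$ is $yv_j$. So $\bigoplus_jK_j^+$ is a nonzero $L$-submodule, and it equals $M$.

Since $M_a=K_a^+$ is finite dimensional, there is $b\in\bN$ such that
\[
M_j\subseteq K+M_{[-b,j-1]}
\]
holds for $j=a$. If this inclusion holds for some $j\geq a$, then applying $d_1-d_0\in sW$ gives $M_{j+1}=d_1M_j\subseteq K+M_{[-b,j]}$. Hence $M_j\subseteq K+M_{[-b,a-1]}$ for all $j\geq a$.

The same argument with lowest components, using $(1-t)^2y$ and $d_{-1}-d_0$, gives $b'\in\bN$ with $M_j\subseteq K+M_{[1-a,b']}$ for all $j\leq-a$.
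\end{proof}

The product $\ol M=\prod_jM_j$ is an $L$-module. An element of $U(L)$ that annihilates $M$ also annihilates $\ol M$, since each component of its value on $w\in\ol M$ depends on finitely many components of $w$. A formal sum $Y=\sum_{n\in\bZ}Y_n$ with $Y_n\in L_n$ defines a linear map $M\to\ol M$. Its supercommutator with $z\in L$ is the map defined by the termwise bracket, which can be computed from \eqref{br}.

Let $\Delta=\sum_{n\in\bZ}t^n$, so that $s\Delta=0$. For homogeneous $r\in R$ put
\[
\delta_r=r\Delta d_0=\sum_{n\in\bZ}rd_n:\ M\to\ol M.
\]

\begin{prop}\label{rank}
The kernel and the image of $\delta_r$ are stable under $sW+s^2L$, and $\delta_r$ has finite rank.
\end{prop}
\begin{proof}
For $g\in sB$ we have $g\Delta=0$, and hence $gD(\Delta)=-D(g)\Delta$. By \eqref{br},
\[
[\delta_r,gy]=(1-\beta_y)\,rD(g)\Delta\,y.
\]
This vanishes if $g\in s^2B$, and it is a scalar multiple of $\delta_r$ if $gy\in sW$. The first assertion follows. By Lemma \ref{lead}, it remains to show that $\Ker\delta_r\neq0$.

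Let $\fn$ be the Lie algebra spanned by the $e_l$ with $l\geq1$. We have $(\ad d_{-1})^{l+2}e_l=0$, and $e_l$ is a combination of $d_{-1},\dots,d_l$. So the $\binom{n+2}3$ monomials $e_ie_je_l$ with $n\geq i\geq j\geq l\geq1$ act on $M$ as elements of $\cE_{3n+4}$. They are linearly independent in $U(\fn)$, while $\dim\cE_{3n+4}=O(n^2)$ by Lemma \ref{count}. Therefore some nonzero $u\in U(\fn)$ annihilates $M$.

Choose such an element $u$ of least PBW degree. It is not a scalar. Let $k\geq1$ be the least index that occurs in its PBW expansion, and write
\[
u=\sum_iu_ie_k^{\,i},\qquad u'=\sum_i i\,u_ie_k^{\,i-1},
\]
where each $u_i$ involves only the $e_l$ with $l>k$. The element $u'$ is nonzero and has smaller degree than $u$. Hence $u'M\neq0$.

Put $\Delta_m=\frac{(-1)^m}{m!}\partial^m(\Delta)$ for $m\geq0$, and $\Delta_m=0$ for $m<0$. Differentiating $s\Delta=0$ gives $s\Delta_m=\Delta_{m-1}$. The formal sums $E_m=r\Delta_m\partial$ satisfy $E_0=\delta_r$ and
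\[
[e_l,E_m]=r\big(s^{l+1}\partial(\Delta_m)-(l+1)s^l\Delta_m\big)\partial=-(m+l+2)E_{m-l}.
\]
Thus $E_k$ commutes with $e_l$ for $l>k$, we have $[e_k,E_k]=-(2k+2)\delta_r$, and $\delta_r$ commutes with $\fn$. Since $u$ annihilates both $M$ and $\ol M$,
\[
0=uE_k-E_ku=-(2k+2)\,\delta_ru'.
\]
So $0\neq u'M\subseteq\Ker\delta_r$.
\end{proof}

\begin{lemm}\label{quot}
Suppose that, for some $\psi$ and $k$, a nonzero vector of $\ol M$ is annihilated by $\fa_k$. Then $M$ is a quotient of $\cF_\lambda(V)$ for a simple finite dimensional $\fa_0$-module $V$.
\end{lemm}
\begin{proof}
The space $P=\{w\in\ol M\mid\fa_kw=0\}$ is a nonzero $\fa_0$-module. Let $w\in P$. The equation $\big((1-t)^{k+1}d_0\big)w=0$ expresses $d_0w_j$ in terms of $w_{j-1},\dots,w_{j-k-1}$. The equation $\big((1-t^{-1})^{k+1}d_0\big)w=0$ expresses it in terms of $w_{j+1},\dots,w_{j+k+1}$. So $w$ is determined by the $w_j$ with $|j|\leq a+k$, and $P$ is finite dimensional.

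Let $V'$ be a simple submodule of $P$. For $w\in V'$ and $y\in L_i$ we have
\begin{equation}\label{comp}
yw_j=(yw)_{i+j}=(\lambda+i+j)\epsilon(y)w_{i+j}+(\pi(y)w)_{i+j}.
\end{equation}
Let $\chi$ be the character of $\fa_0$ that comes from the character $d\mapsto1$, $\fg\mapsto0$ of $\hg$. Since $t^i-1\equiv is\pmod{s^2}$, we have $\chi(\pi(y))=i\epsilon(y)$ for $y\in L_i$. Let $V$ be the space $V'$ with $z\in\fa_0$ acting as $z+\chi(z)$. By \eqref{tensor} and \eqref{comp}, the map $t^j\otimes w\mapsto w_j$ is a nonzero homomorphism $\cF_\lambda(V)\to M$. It is onto because $M$ is simple.
\end{proof}

\begin{theo}\label{main}
Every simple cuspidal $\fL$-module $M$ is a quotient of $\cF_\lambda(V)$ for some $\lambda\in\bC$ and some simple finite dimensional $\hg$-module $V$. In particular, it is a quotient of a simple cuspidal $A\fL$-module.
\end{theo}
\begin{proof}
If $WM=0$, then $\fL M=0$ by \eqref{key}. Otherwise $\delta_1(M)$ is a nonzero finite dimensional $\fb$-module by Proposition \ref{rank}, and some $\fa_k$ annihilates it by Lemma \ref{fd}. In both cases Lemma \ref{quot} applies, and Theorem \ref{jet} completes the proof.
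\end{proof}

\section{Simple cuspidal modules for map superalgebras}
\label{cuspmap}

Now $R$ is arbitrary, and the remaining task is to find $\psi$. We leave aside the trivial modules, on which $\fL_R$ acts as zero. They are evaluation modules as soon as $R$ has a unital homomorphism to $\bC$.

\begin{theo}\label{map}
Let $M$ be a nontrivial simple cuspidal $\fL_R$-module. There are $\lambda\in\bC$, a unital homomorphism $\psi:R\to\bC$ and a simple finite dimensional module $V$ over the corresponding algebra $\fa_0$ such that $M$ is a quotient of $\cF_\lambda(V)$.
\end{theo}
\begin{proof}
Let $\fJ=\{r\in R\mid(rd_0)M=0\}$, a $\bZ_2$-graded subspace. If $r\in\fJ$, then $rW$ annihilates $M$ because $[d_i,rd_0]=-ird_i$. By \eqref{key}, so does $rL$. Hence $\fJ$ is a proper ideal and $(\fJ L)M=0$. Every $rd_0$ with $r\in R$ acts as an element of $\cE_2$, so $R/\fJ$ is finite dimensional by Lemma \ref{count}.

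The odd elements of $R/\fJ$ generate a nilpotent ideal. Its annihilator in $R/\fJ$ is nonzero and contains a homogeneous common eigenvector for $R_{\bar0}$. Thus there are a homogeneous $r\in R\setminus\fJ$ and a unital homomorphism $\psi:R\to\bC$ whose kernel $\fm$ satisfies $\fm r\subseteq\fJ$.

We have $\delta_r\neq0$ because $r\notin\fJ$. Also $\delta_r$ supercommutes with $\fm L$ on $M$, because $[rd_n,\fm L]\subseteq\fJ L$. By Proposition \ref{rank}, $\delta_r(M)$ is therefore a nonzero finite dimensional $\fb$-module. Now apply Lemmas \ref{fd} and \ref{quot}.
\end{proof}

\begin{theo}\label{ev}
The following conditions are equivalent.
\begin{enumerate}
\item Every nontrivial simple cuspidal $\fL_R$-module is an evaluation module.
\item We have $\fg_{\bar1}=[\hg_{\bar0},\fg_{\bar1}]$, or $\Lambda(\xi)$ is not a quotient of $R$.
\end{enumerate}
\end{theo}
\begin{proof}
Assume (2), and let $M,\psi,V$ be as in Theorem \ref{map}. If $R_{\bar1}\neq\fm_{\bar0}R_{\bar1}$, choose a nonzero linear form $\eta$ on $R_{\bar1}$ that vanishes on $\fm_{\bar0}R_{\bar1}$. Then $r\mapsto\psi(r_{\bar0})+\eta(r_{\bar1})\xi$ is a homomorphism onto $\Lambda(\xi)$. So (2) implies the hypothesis of Lemma \ref{simplefd}, and $\fa_1V=0$. Since $\fm L\subseteq\fa_1$, formula \eqref{tensor} shows that $\fm L$ annihilates $\cF_\lambda(V)$, and hence $M$. This proves (1).

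Assume that (2) fails. A nonzero linear form on $\fg_{\bar1}/[\hg_{\bar0},\fg_{\bar1}]$ gives a homomorphism from $\fg$ onto an odd abelian algebra $\bC x$, and this homomorphism vanishes on $d(\fg)$. Together with $R\to\Lambda(\xi)$, it gives a homomorphism from $\fL_R$ onto the algebra of Example \ref{counter} below. The module constructed there pulls back to a simple cuspidal $\fL_R$-module on which $R_{\bar1}d_0$ acts nontrivially. This is not an evaluation module.
\end{proof}

\section{Examples}
\label{example}

We close with three special cases.

\begin{exam}
The Witt algebra and its map superalgebras.
\end{exam}

Let $\fg=0$. A simple finite dimensional module over $\hg=\bC d$ has dimension one. By Theorem \ref{main}, every simple cuspidal $W$-module is, up to parity, a quotient of $A$ with the action $d_it^j=(\lambda+j+ib)t^{i+j}$ for some $\lambda,b\in\bC$. This is the classification of \cite{MP,Ma} for cuspidal $W$-modules. By Theorem \ref{ev}, every nontrivial simple cuspidal $W\otimes R$-module is an evaluation module. This contains the result of Savage \cite{S} for $W\otimes R$ that is used in \cite{CLW}.

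\begin{exam}\label{counter}
A simple cuspidal module that is not an evaluation module.
\end{exam}

Let $\fg=\bC x$ with $x$ odd, $[x,x]=0$ and $d=0$, and let $R=\Lambda(\xi)$. For $f\in A$ write $\dot f=D(f)$. Let $\fL_R$ act on $M=A\otimes\bC^{1|1}$ by
\begin{align*}
fd_0&\mapsto\begin{pmatrix}fD&0\\0&fD-\dot f\end{pmatrix},&
f\xi d_0&\mapsto\begin{pmatrix}0&0\\f&0\end{pmatrix},\\
gx&\mapsto\begin{pmatrix}0&\dot g\\0&0\end{pmatrix},&
g\xi x&\mapsto\begin{pmatrix}g&0\\0&g\end{pmatrix}.
\end{align*}
The diagonal entries of the first matrix are the usual actions of $W$ on functions and on vector fields. The operator identities
\[
(fD-\dot f)\circ g-gfD=f\dot g-\dot fg,\qquad fD\circ\dot g-\dot g(fD-\dot f)=D(f\dot g),\qquad[fD,g]=f\dot g
\]
give the required brackets of $fd_0$ with $g\xi d_0$, $gx$ and $g\xi x$. The anticommutator of the two odd matrices is $f\dot g$ times the identity, in agreement with $[f\xi d_0,gx]=f\dot g\,\xi x$. All other brackets vanish, both in $\fL_R$ and on $M$. So $M$ is a module, and its weight spaces have dimension two.

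A submodule of $M$ is stable under $d_0$ and under multiplication by $A$, so it has the form $A\otimes U$ with $U\subseteq\bC^{1|1}$. The actions of $\xi d_0$ and $tx$ force $U=0$ or $U=\bC^{1|1}$. Hence $M$ is simple. The element $\xi x$ acts as the identity on $M$, whereas it acts as zero on every evaluation module.

Here $\fg$ and $R$ are finite dimensional and $1$ is not an eigenvalue of $d$, so $M$ contradicts \cite[Theorem 5.6]{CLW}. The step that fails there is the last one in the proof of \cite[Theorem 5.3]{CLW}. In our notation, the ideal of $\fa_0$ generated by $s^{k+1}W+\fg\otimes s^kA$ need not contain $\fm L$. All the examples in \cite[Section 6]{CLW} satisfy condition (2) of Theorem \ref{ev}.

\begin{exam}\label{exone}
The eigenvalue $1$.
\end{exam}

Let $\fg=\bC x$ with $x$ even and $d(x)=x$. Then $[d_i,t^kx]=(i+k)t^{i+k}x$. So for any linear form $F$ on a commutative algebra $R$, there is a character of $\fL_R$ that sends $rx$ to $F(r)$ and vanishes on $W\otimes R$ and on $t^kRx$ for $k\neq0$.

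If $F\neq0$ and $F(1)=0$, this character is not an evaluation module. If $R=\bC$ and $F\neq0$, its tensor product with the $W$-module $A$ is a simple Jet module whose fibre is annihilated by no $\fa_k$. This last module appears in \cite[Example 6.1]{CLW}. Thus the assumption $\beta_p\neq1$ is needed in Theorems \ref{jet} and \ref{ev}.

\end{document}
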